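\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Ex}[Teo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Local cohomology over base rings of dimension two]{Local cohomology of polynomial and power series rings over rings of dimension two}
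\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a polynomial or power series ring over an arbitrary Noetherian ring $A$ of dimension at most two. We prove that all Bass numbers of the local cohomology modules of $R$ are finite. This settles the case left open by N\'u\~nez-Betancourt, and the statement fails in dimension three. We also prove that these modules have finitely many associated primes if $A$ is semilocal, or if $R$ is a polynomial ring and $A$ contains a field. The results hold for all Lyubeznik functors, with no condition on the singularities of $A$.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

In this paper $A$ is a commutative Noetherian ring with unity and, unless stated otherwise, $R$ is $A[x]=A[x_1,\ldots,x_n]$ or $A[[x]]=A[[x_1,\ldots,x_n]]$. We consider two finiteness properties of the local cohomology modules $H^i_I(R)$:
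\begin{itemize}
\item[(1)] $H^i_I(R)$ has finitely many associated primes;
\item[(2)] every Bass number of $H^i_I(R)$ is finite.
\end{itemize}

Both hold for regular local rings that contain a field \cite{HS,Lyu93} or are unramified \cite{LyuUMC}. See \cite{BBLSZ,Mur} for global versions of (1). Both can fail for singular rings \cite{Ha,Singh,Kat} and, by recent work of Ma \cite{Ma}, for ramified regular local rings.

We work with the class of functors introduced in \cite{Lyu93}. Closed subsets $Z_2\subset Z_1$ of $\Spec(R)$ give a long exact sequence
\begin{equation}\label{LES}
\ldots\to H^i_{Z_2}\to H^i_{Z_1}\to H^i_{Z_1\setminus Z_2}\to H^{i+1}_{Z_2}\to\ldots.
\end{equation}
A \emph{Lyubeznik functor} $\cT$ is a finite composition of terms of such sequences and of kernels, images and cokernels of their arrows.

N\'u\~nez-Betancourt \cite{NB} proved (1) and (2) for $\cT(R)$ when $\dim(A)=0$. When $\dim(A)=1$ and $\dim(A/\pi A)=0$, he proved (1) for the primes that contain $\pi$. He obtained (2) at those primes if $A$ is Cohen--Macaulay and $\pi$ is a nonzero divisor, and he treated the other primes for some local rings $A$. He also observed that (2) fails for a hypersurface $A$ of dimension three, and singled out dimension two as the remaining case \cite[Section 4]{NB}.

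Later work has concentrated on (1). For $(A,m)$ local and $\dim A/(I\cap A)\leq1$, only finitely many associated primes of $H^i_I(R)$ contain $m$ \cite{NBFlat}. Quy \cite{Quy} proved (1) when $A$ is excellent, reduced, one-dimensional and of characteristic $p$. Cid-Ruiz and Smirnov \cite{CRS} proved it for smooth algebras over Dedekind domains of characteristic zero. Robbins \cite{Rob} proved it when $A$ is a normal affine domain of dimension two or three with an isolated singularity over a field of characteristic zero. A partial extension of the result of \cite{NB} on associated primes to two-dimensional local rings appears in \cite{Bha}.

Our main result establishes (2) in the whole range of dimensions where it can hold, with no further hypothesis.

\begin{Teo}\label{TeoBass}
Let $A$ be a Noetherian ring with $\dim(A)\leq 2$. Let $R$ be $A[x]$, $A[[x]]$, or a smooth $A$-algebra. Then all Bass numbers of $\cT(R)$ are finite, for every Lyubeznik functor $\cT$. In particular, this applies to $H^i_I(R)$ for all $I$ and $i$.
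\end{Teo}

\begin{Teo}\label{TeoAss}
Let $A$ be a Noetherian ring with $\dim(A)\leq 2$, and let $\cT$ be a Lyubeznik functor. Then $\Ass_R\cT(R)$ is finite in each of the following cases:
\begin{itemize}
\item[\rm(a)] $R=A[[x]]$ and $A$ is semilocal;
\item[\rm(b)] $R=A[x]$ and all but finitely many prime numbers are units in $A$.
\end{itemize}
\end{Teo}

The condition in (b) holds whenever $A$ is semilocal or contains a field. We do not know whether $\Ass_R\cT(R)$ is finite for every $A$ of dimension two.

As in \cite{NB}, we study $\cT(R)$ through the kernel and cokernel of multiplication by an element $\pi\in A$. These lie in Lyubeznik's category $C(R/\pi R,A/\pi A)$. In \cite{NB} the ring $A/\pi A$ is Artinian, so they have finite length as $D$-modules. Here $A/\pi A$ has dimension one, and we need to control \emph{arbitrary} objects of this category, including those that do not come from a Lyubeznik functor. The following theorem does this.

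\begin{Teo}\label{TeoKey}
Let $k$ be an algebraically closed field, $V=k[[v]]$ and $S=V[[x]]$. For every object $N$ of $C(S,V)$, the $D(k[[x]],k)$-modules $\Ann_N(v)$ and $N/vN$ have finite length, and their composition factors have finite Bass numbers.
\end{Teo}

A suitable choice of $\pi$ makes this equicharacteristic statement sufficient even when $A$ has mixed characteristic.

Section \ref{SecD} collects the facts on $D$-modules and $F$-modules that we use. Theorem \ref{TeoKey} is proved in Section \ref{SecRed}, and it is applied to complete local rings $A$ in Section \ref{SecComplete}. We prove Theorem \ref{TeoAss} in Section \ref{SecAss}. Section \ref{SecBass} contains the proof of Theorem \ref{TeoBass} and an application to ramified regular rings.

\section{$D$-modules and $F$-modules}\label{SecD}

\subsection{The category $C(R,A)$}
Let $D(R,A)$ be the ring generated by $R$ and the divided power derivatives $\partial^{(\alpha)}=\frac{1}{\alpha!}\frac{\partial^{|\alpha|}}{\partial x^\alpha}$. Its center contains $A$. Following \cite{LyuFree}, $C(R,A)$ is the smallest class of $D(R,A)$-modules that contains every $R_f$ and is closed under submodules, quotients and extensions. It is closed under localization at an element. Using a prime filtration of $A$, we see that
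\begin{equation}\label{Filt}
\parbox{0.82\textwidth}{every object of $C(R,A)$ has a finite filtration whose factors are $D(R,A)$-subquotients of modules $(R/\fq R)_f$, with $\fq\in\Spec(A)$.}
\end{equation}
A $D(R,A)$-module of finite length has finitely many associated primes \cite[Lemma 3.1]{NB}.

In (\ref{LES}), choose equations for $Z_2$ that include equations for $Z_1$. Then the \v{C}ech complex of $Z_2$ maps onto that of $Z_1$, and (\ref{LES}) comes from the resulting short exact sequence of complexes. Hence $\cT(M)$ is obtained from $M$ by repeatedly taking localizations at an element, finite direct sums, and kernels and cokernels of natural maps. In particular, Lyubeznik functors preserve $D$-module structures and commute with direct sums, flat base change and restriction of scalars. We keep the letter $\cT$ when the closed sets are pulled back along a ring map.

The next lemma is essentially \cite[Lemma 3.5]{NB}, whose proof does not depend on $\dim(A)$.

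\begin{Lemma}\label{LemmaPi}
For every $\pi\in A$, the modules $\Ann_{\cT(R)}(\pi)$ and $\cT(R)/\pi\cT(R)$ belong to $C(R/\pi R,A/\pi A)$.
\end{Lemma}
\begin{proof}
Consider the class of $D(R,A)$-modules $M$ such that $\Ann_M(\pi)$ and $M/\pi M$ belong to $C(R/\pi R,A/\pi A)$. It contains $R$, because $\Ann_R(\pi)=\Ann_A(\pi)\otimes_AR$, and it is closed under localization at an element. By the snake lemma, if it contains two terms of a short exact sequence, then it contains the third. If $N$ is the image of a morphism $M\to M'$ in the class, then $\Ann_N(\pi)\subset\Ann_{M'}(\pi)$ and $N/\pi N$ is a quotient of $M/\pi M$. So the class is closed under images, hence under kernels and cokernels. It therefore contains $\cT(R)$.
\end{proof}

It is convenient to handle (1) and (2) together.

\begin{Def}
Let $T$ be a Noetherian ring and $U\subset\Spec(T)$. A $T$-module $M$ is \emph{small on $U$} if $U\cap\Ass_TM$ is finite and all Bass numbers of $M$ at primes of $U$ are finite. If $U=\Spec(T)$, we call $M$ \emph{small}.
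\end{Def}

\begin{Lemma}\label{LemmaSmall}
Let $T\to T'$ be a map of Noetherian rings, $U\subset\Spec(T)$, and $U'$ its preimage in $\Spec(T')$.
\begin{itemize}
\item[\rm(a)] Smallness on $U$ passes to extensions and direct summands.
\item[\rm(b)] If $\pi\in T$, and $\Ann_M(\pi)$ and $M/\pi M$ are small on $U$, then $M$ is small on $U\cap\cV(\pi)$.
\item[\rm(c)] If $T'$ is module-finite over $T$, then a $T'$-module is small on $U'$ if and only if it is small on $U$ as a $T$-module.
\item[\rm(d)] If $T'$ is faithfully flat over $T$ and $M\otimes_TT'$ is small, then $M$ is small.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $y$ be a finite sequence that generates a $PT_P$-primary ideal. The Bass numbers of $M$ at $P$ are all finite if and only if the Koszul cohomology modules $H^i(y;M_P)$ all have finite length; see \cite[Theorem 2.1]{Mel} and \cite[Lemma 4.1]{NB}.

Part (a) is clear. For (b), note that the Koszul complex on $\pi,y$ is the Koszul complex on $y$ with coefficients in $M\xrightarrow{\pi}M$. Also, an associated prime of $M$ that contains $\pi$ is associated to $\Ann_M(\pi)$.

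For (c) and (d), let $y$ generate $P\in\Spec(T)$. In (c), finitely many primes $P'$ lie over $P$, and $yT'_{P'}$ is primary to the maximal ideal for each of them. The criterion gives the claim on Bass numbers. Moreover, $\Ass_TM$ is the image of $\Ass_{T'}M$. In (d), take a prime $P'$ over $P$ that is minimal over $PT'$. The criterion applies again, since Koszul cohomology commutes with the flat local map $T_P\to T'_{P'}$. Finally, $P\in\Ass_TM$ implies $P'\in\Ass_{T'}(M\otimes_TT')$.
\end{proof}

\subsection{Characteristic zero}
Let $K$ be a field of characteristic zero, and let $T$ be a regular $K$-algebra such that:
\begin{itemize}
\item[(i)] every maximal ideal has height $n$ and residue field algebraic over $K$;
\item[(ii)] there are $x_1,\ldots,x_n\in T$ and $K$-derivations $\partial_1,\ldots,\partial_n$ of $T$ with $\partial_ix_j=\delta_{ij}$.
\end{itemize}
Let $D(T,K)$ be generated by $T$ and the $\partial_i$, and define $C(T,K)$ as above.

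Our example is $T=V[[x]][1/v]$, where $V$ is a complete DVR with uniformizer $v$ and fraction field $K$. Its maximal ideals come from the primes of $V[[x]]$ of dimension one that do not contain $v$, and the quotients by those primes are finite over $V$. This ring is Jacobson, so (i) and (ii) also hold for finite \'etale extensions of its localizations at a nonzero element.

\begin{Prop}\label{PropZero}
Assume {\rm(i)} and {\rm(ii)}, and put $D=D(T,K)$. Every object $N$ of $C(T,K)$ has finite length, satisfies $\Ext^i_D(N,D)=0$ for $i\neq n$, and is small.
\end{Prop}
\begin{proof}
The finitely generated modules with this vanishing property form the Bernstein class. This class contains every $T_f$, is closed under subquotients and extensions, and consists of modules of finite length; see \cite{MeNa} and \cite[Section 3]{NBDiff}. Its members have finitely many associated primes \cite[Lemma 4.3]{NBDiff}.

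The completion of $T$ at a maximal ideal is a power series ring $\widehat T$ in $n$ variables over an algebraic extension $K'$ of $K$. By (ii), the $\partial_i$ form a basis of its continuous $K'$-derivations. Hence $N\otimes_T\widehat T$ belongs to $C(\widehat T,K')$, and it is small by \cite[Propositions 3.3 and 4.6]{NB}. Lemma \ref{LemmaSmall}(d) shows that the Bass numbers of $N$ are finite.
\end{proof}

\subsection{Characteristic $p$}\label{SubF}
Let $T$ be a regular ring of characteristic $p$ that is module-finite over $T^p$. An \emph{$F$-module} is a $T$-module $M$ with a $p$-linear map $F\colon M\to M$ that induces an isomorphism $F^*M\to M$. It is \emph{$F$-finite} if it has a \emph{root}, that is, a finitely generated submodule $J$ with $J\subset TF(J)$ and $M=\bigcup_eTF^e(J)$. For instance, $f^{-1}T$ is a root of $T_f$. The intersection of a root with an $F$-submodule is a root of that submodule. The ring $D(T)=\bigcup_e\End_{T^{p^e}}(T)$ acts on $M$ by $\delta(tF^e(m))=\delta(t)F^e(m)$ for $\delta\in\End_{T^{p^e}}(T)$.

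An $F$-finite module $M$ has the following properties.
\begin{itemize}
\item[(F1)] $M$ is small \cite[Theorems 2.11 and 2.12]{Lyu97}.
\item[(F2)] $M$ has finite length as an $F$-module \cite[Theorem 5.13]{BB}. If it is simple as an $F$-module, then it is a finite direct sum of simple $D(T)$-modules; see \cite[Theorem 5.6]{Lyu97} and \cite[Section 3]{Bli}.
\item[(F3)] Every root generates $M$ as a $D(T)$-module \cite[Section 4]{AMBL}.
\end{itemize}
Thus a $D(T)$-subquotient of $M$ has finite length, and its composition factors are direct summands of $F$-finite modules. In particular, it is small.

\section{Reduction modulo a uniformizer}\label{SecRed}

In this section $V$ is a DVR with uniformizer $v$, residue field $k$ and fraction field $K$. The ring $S$ is $V[x]$ or $V[[x]]$, and $D=D(S,V)$.

\begin{Lemma}\label{LemmaSub}
Let $\cH$ be a class of $D$-modules closed under subquotients and extensions. Suppose that $N/vN\in\cH$ for every $g\in S$ and every $D$-submodule $N\subset S_g$. Then $\Ann_N(v)$ and $N/vN$ lie in $\cH$ for every $N$ in $C(S,V)$.
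\end{Lemma}
\begin{proof}
The conclusion passes to extensions, so we may assume that $N=N_1/N_2$ with $N_2\subset N_1\subset S_g$. Then $N/vN$ is a quotient of $N_1/vN_1$, and $\Ann_N(v)$ embeds in $N_2/vN_2$.
\end{proof}

For polynomial rings, a count of degrees gives what we need in every characteristic.

\begin{Prop}\label{PropPoly}
If $S=V[x]$ and $N$ is in $C(S,V)$, then $\Ann_N(v)$ and $N/vN$ have finite length over $D$.
\end{Prop}
\begin{proof}
We use the criterion of Bavula and Lyubeznik \cite{Bav,Lyu11}. It says that a $D(k[x],k)$-module has finite length if it is an increasing union of subspaces $M_t$ with $x^\alpha\partial^{(\beta)}M_t\subset M_{t+|\alpha|+|\beta|}$ and $\dim_kM_t=O(t^n)$.

Let $N\subset S_g$ be a submodule, where $g\neq0$ has degree $d$. Put
$$
N_t=\{h/g^t\in N : h\in S,\ \deg(h)\leq t(d+1)\}.
$$
These free $V$-modules have rank at most $\binom{t(d+1)+n}{n}$, their union is $N$, and $x^\alpha\partial^{(\beta)}N_t\subset N_{t+|\alpha|+|\beta|}$. Their images in $N/vN$ satisfy the criterion. Now apply Lemma \ref{LemmaSub}.
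\end{proof}

For the rest of the section, $k$ is algebraically closed, $V=k[[v]]$ and $S=V[[x]]$. We let $\cH$ be the class of $D$-modules of finite length whose composition factors are killed by $v$ and have finite Bass numbers over $k[[x]]$.

\subsection{Power series in characteristic zero}

\begin{Prop}\label{PropLatZero}
Suppose that $k$ has characteristic zero. If $N\subset S_g[1/v]$ is a finitely generated $D$-submodule, then $N/vN\in\cH$.
\end{Prop}
\begin{proof}
Put $\bar N=N/vN$ and $\bar D=D/vD=D(k[[x]],k)$. Holonomic $\bar D$-modules have finite length, are closed under subquotients, and have finite Bass numbers \cite[Section 2]{Lyu93}. So it is enough to show that $\bar N$ is holonomic. We may assume $\bar N\neq0$.

Let $E^i=\Ext^i_D(N,D)$ and $\bar E^i=\Ext^i_{\bar D}(\bar N,\bar D)$. These are finitely generated, since $D$ is Noetherian. As $v$ is a nonzero divisor on $N$ and on $D$, we have exact sequences
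$$
0\to E^i/vE^i\to\bar E^i\to\Ann_{E^{i+1}}(v)\to0.
$$
Let $j$ be the least integer with $\bar E^j\neq0$, and write $d(-)$ for the dimension of the characteristic variety. We use the standard facts that $d(\bar N)=d(\bar E^j)=2n-j$ and $d(\bar E^i)\leq2n-i$ for all $i$ \cite[Chapters 2 and 3]{Bj}.

Suppose that $j<n$. Then $E^j[1/v]=0$ by Proposition \ref{PropZero}. Also $\Ann_{E^j}(v)=0$, because $\bar E^{j-1}=0$. Hence $E^j=0$ and $\bar E^j\cong\Ann_{E^{j+1}}(v)$.

Let $G$ be the $v$-power torsion submodule of $E^{j+1}$. It is killed by a power of $v$, so it has a finite filtration by quotients of $G/vG$. Since $G/vG\subset E^{j+1}/vE^{j+1}\subset\bar E^{j+1}$, we get $d(\bar E^j)\leq2n-j-1$. This contradiction shows that $j\geq n$, so $\bar N$ is holonomic.
\end{proof}

\subsection{Power series in characteristic $p$}
Suppose now that $k$ has characteristic $p$. Let $\bar K$ be an algebraic closure of $K$, with valuation ring $\bar V$. For a finite extension $K'\subset\bar K$ of $K$, we write $V'=k[[v']]$ for its valuation ring and $S'=S\otimes_VV'=V'[[x]]$. Every such extension is totally ramified. Put
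$$
\bar S=S\otimes_V\bar V=\bigcup_{K'}S',\qquad T=\bar S[1/v]=S\otimes_V\bar K.
$$
Since $\bar V$ is perfect, $\bar S$ is free over $\bar S^{p^e}$ on the monomials $x^a$ with $0\leq a_i<p^e$. The same holds for $T$, and so $D(T)=D\otimes_V\bar K$.

\begin{Lemma}\label{LemmaNoeth}
The ring $T$ is Noetherian and regular.
\end{Lemma}
\begin{proof}
Let $Q$ be a prime of $T$, and let $\eta=Q\cap S$. The residue field $\kappa(Q)$ contains $\bar K$ and the fraction field $\kappa$ of $S/\eta$. Put $K'=\kappa\cap\bar K$. As $v$ is a nonzero nonunit of the Noetherian domain $S/\eta$, there is a valuation $\nu\colon\kappa^\times\to\mathbb Z$ that is nonnegative on $S/\eta$ and positive on $v$. By total ramification, the degree of every finite subextension of $K'/K$ divides $\nu(v)$. So $K'$ is finite over $K$.

The field $K'$ is algebraically closed in $\kappa$. In particular $v'\notin\kappa^p$. Since $K'^{1/p}=K'(v'^{1/p})$, the extension $\kappa/K'$ is separable. Therefore $\kappa\otimes_{K'}\bar K$ is a field, and it embeds in $\kappa(Q)$. It contains $T/(Q\cap S')T$, so $Q=(Q\cap S')T$ is finitely generated. By Cohen's theorem $T$ is Noetherian, and by Kunz's theorem it is regular.
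\end{proof}

We will use Epp's theorem (\cite{Epp}, \cite[Tag 09F9]{Stacks}) in the following form. Let $V\subset W$ be a local extension of complete DVRs, and suppose that the residue field $\kappa'$ of $W$ satisfies $\bigcap_e\kappa'^{p^e}=k$. Then there is a finite extension $K'$ of $K$ such that $v'$ is a uniformizer of any compositum of $K'$ with the fraction field of $W$.

\begin{Lemma}\label{LemmaOrbit}
Let $\kappa$ be the residue field of a prime of $k[[x]]$. Let $O$ be the valuation ring $\kappa[[v]]\otimes_V\bar V=\bigcup\kappa[[v']]$, and let $L$ be its fraction field. For every $p$-linear map $\psi\colon L^s\to L^s$, the $O$-module
$$
\Lambda_\psi=\{w\in L^s:\psi^e(w)\in O^s\text{ for all }e\geq0\}
$$
is finitely generated.
\end{Lemma}
\begin{proof}
Let $\Omega$ be an algebraic closure of $L$. It is algebraic over $\kappa((v))$, so the valuation extends uniquely to it. Let $O_\Omega$ be its valuation ring.

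We first show that the valuation ring $O_1$ of a finite extension $L_1$ of $L$ is a finite $O$-module. Write $L_1=L_0\bar K$ with $L_0$ finite over $\kappa((v))$. The residue field $\kappa'$ of $L_0$ is finite over $\kappa$, so it is the fraction field of a complete normal local domain with coefficient field $k$. A nonzero element of $\bigcap_e\kappa'^{p^e}$ has value zero under every discrete valuation, so it is a unit of that domain. Subtracting its residue in $k$ gives an element of $\bigcap_e\kappa'^{p^e}$ that is not a unit, and hence is zero. Thus $\bigcap_e\kappa'^{p^e}=k$.

By Epp's theorem, there is $K'$ such that $v'$ is a uniformizer of the valuation ring $W'$ of $L_0K'$. Eisenstein polynomials over $V'$ remain Eisenstein over $W'$, and so $O_1=W'\otimes_{V'}\bar V$. Since $W'$ is finite over $\kappa[[v]]$, the ring $O_1$ is finite over $O$.

Next extend $\psi$ to $\Omega^s$. This space is the direct sum of a subspace killed by $\psi^s$ and a subspace with a basis $u_1,\ldots,u_r$ fixed by $\psi$. Hence there are linear forms $c_1,\ldots,c_r$ with
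$$
\psi^e(w)=\sum_ic_i(w)^{p^e}u_i\qquad\text{for }e\geq s.
$$
We claim that $w\in L^s$ lies in $\Lambda_\psi$ if and only if
\begin{equation}\label{Finite}
c_i(w)\in O_\Omega\text{ for all }i,\qquad \psi^e(w)\in O_\Omega^s\text{ for }0\leq e<2s.
\end{equation}
These conditions are necessary, because the $\psi^e(w)$ must stay bounded. Conversely, assume (\ref{Finite}). The $\mathbb F_p$-span of the $c_i(w)$ is the set of roots of a monic additive polynomial over $O_\Omega$ of degree $p^d$, with $d\leq s$. So there are $b_j\in O_\Omega$ with $c_i(w)^{p^d}=\sum_{j<d}b_jc_i(w)^{p^j}$ for all $i$. Then
$$
\psi^{e+d}(w)=\sum_{j<d}b_j^{p^e}\psi^{e+j}(w)\qquad\text{for }e\geq s,
$$
and $w\in\Lambda_\psi$ by induction.

Each coordinate of $\psi^e(w)$ is the $p^e$-th power of a linear form in $w$ with coefficients in $\Omega$. So (\ref{Finite}) gives a finite extension $L_1$ of $L$ and an injective $L$-linear map $\ell\colon L^s\to L_1^t$ with $\Lambda_\psi=\ell^{-1}(O_1^t)$. The module $O_1^t/\ell(\Lambda_\psi)$ is finitely generated and torsion-free over the valuation ring $O$, hence free. Thus $\Lambda_\psi$ is isomorphic to a direct summand of $O_1^t$.
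\end{proof}

Let $M$ be an $F$-finite module over $T$. It is the direct limit of the Frobenius iterates of a map $J_0\to F^*J_0$ between finitely presented modules. That map is defined over some $K'$, so $M=M'\otimes_{K'}\bar K$ for an $F$-finite module $M'$ over $S'[1/v]$. By flatness, every finitely generated $\bar S$-submodule $J\subset M$ has the form $J'\otimes_{V'}\bar V$ for $K'$ large, where $J'\subset M'$ is finitely generated over $S'$.

Every $m\in M$ has a unique expression $m=\sum_ax^aF(m_a)$ with $0\leq a_i<p$. For an $\bar S$-submodule $J$, let $\rho(J)$ be the $\bar S$-submodule generated by the $m_a$ with $m\in J$. This is the Frobenius root operation of \cite{AMBL}: $\rho(J)$ is the smallest submodule $I$ with $J\subset\bar SF(I)$. It preserves sums and finite generation, and $\rho(s^pJ)=s\rho(J)$ for $s\in\bar S$. The matrix ring $\End_{\bar S^{p^e}}(\bar S)$ acts on the expressions $\sum_ax^aF^e(m_a)$ through the $x^a$, and the union of these rings is $D\otimes_V\bar V$. Therefore
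\begin{equation}\label{DJ}
D\cdot J=\bigcup_e\bar SF^e(\rho^e(J)).
\end{equation}

The next proof uses Noetherian induction on a support and a uniform annihilator, as in \cite[Lemma 13.1]{Gab} and \cite{BB}. Generic stabilization of relative Frobenius roots was studied in \cite{PSZ}. Along $v=0$ the chain $\rho^e(J)$ need not stabilize, and Lemma \ref{LemmaOrbit} takes the place of stabilization there.

\begin{Prop}\label{PropRoot}
Let $M$ be an $F$-finite module over $T$. There is a finitely generated $\bar S$-submodule $J\subset M$ such that $\rho(J)=J$ and $M=\bigcup_eTF^e(J)$.
\end{Prop}
\begin{proof}
Call a finitely generated $\bar S$-submodule $J$ \emph{admissible} if $\rho(J)\subset J$ and $M=\bigcup_eTF^e(J)$. If $m_1,\ldots,m_r$ generate a root of $M$, then the $v^{-c}m_i$ generate an admissible submodule for $c\gg0$. If $J$ is admissible, so is $\rho(J)$. Put
$$
Z(J)=\cV\big(\Ann_S(J/\rho(J))\big)\subset\Spec(S).
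$$
A prime $\eta$ lies outside $Z(J)$ exactly when $J_\eta=\rho(J)_\eta$, where we localize at $S\setminus\eta$. Choose an admissible $J$ with $Z(J)$ minimal. We must show that $Z(J)$ is empty.

Suppose not. Let $\fa=\Ann_S(J/\rho(J))$, let $\eta$ be a minimal prime of $\fa$, and let $\fb$ be generated by the squares of the elements of $\fa$. For $s\in\fa$ we have $s^2J\subset s\rho(J)=\rho(s^pJ)\subset\rho(s^2J)$. Hence
\begin{equation}\label{Test}
\fb J\subset\rho(\fb J),\qquad\text{and so}\qquad\fb J\subset\rho^e(J)\text{ for all }e.
\end{equation}
If $I$ is admissible and $\fb J\subset I\subset J$, then $\fb I\subset\rho(\fb J)\subset\rho(I)$, so $Z(I)\subset Z(J)$. We will find such an $I$ with $I_\eta=\rho(I)_\eta$, which contradicts the choice of $J$.

\smallskip
\emph{Case 1: $v\notin\eta$.} The ring $(\bar S/\fb\bar S)_\eta$ is Noetherian by Lemma \ref{LemmaNoeth}, and it is integral over the Artinian ring $(S/\fb)_\eta$. So it is Artinian. By (\ref{Test}), the descending chain $\rho^e(J)_\eta$ stabilizes. We take $I=\rho^e(J)$ with $e\gg0$.

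\smallskip
\emph{Case 2: $v\in\eta$.} Let $\widehat S$ be the completion of $S_\eta$, and put $\widetilde S=\widehat S\otimes_V\bar V$. Choose a coefficient field $\kappa\supset k$ of $\widehat S$. Then $\widetilde S$ contains the ring $O$ of Lemma \ref{LemmaOrbit}. Let $E$ be the top local cohomology module of $S_\eta$ with support in its maximal ideal. It is an $F$-module over $S$. Put
$$
\bar E=E\otimes_V\bar V,\qquad X=\Hom_{\bar S}(J,\bar E).
$$
Both are $\widetilde S$-modules. For a submodule $I\subset J$, let $I^\perp\subset X$ consist of the maps that vanish on $I$.

For every $K'$, the ring $S'_\eta$ is regular local with residue field $\kappa$, because $S'/v'S'=S/vS$. The module $E'=E\otimes_VV'$ is the injective hull of that residue field. For $K'$ large, $X=\Hom_{S'}(J',E')\otimes_{V'}\bar V$. Matlis duality over $S'_\eta$, followed by the faithfully flat extension $V'\to\bar V$, gives three facts.
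\begin{itemize}
\item[(M1)] If $I$ is finitely generated and $\fb J\subset I\subset J$, then $I^\perp$ is a finitely presented torsion $O$-module.
\item[(M2)] If $Y\subset X$ is a finitely generated $\widetilde S$-submodule, then $I=\bigcap_{\xi\in Y}\Ker(\xi)$ is finitely generated, contains $\eta^cJ$ for some $c$, and satisfies $I^\perp=Y$.
\item[(M3)] If $I_1\subset I_2\subset J$ are finitely generated and $I_1^\perp=I_2^\perp$, then $(I_1)_\eta=(I_2)_\eta$.
\end{itemize}
In each case the finitely many data are defined over some $K'$. At that level the modules $I^\perp$ in (M1) and $Y$ in (M2) have finite length.

For $\xi\in X$, let $\varphi(\xi)\in X$ be the restriction of $F^*\xi$ to $J\subset\bar SF(J)\cong F^*J$. Explicitly,
$$
\varphi(\xi)(m)=\sum_ax^aF(\xi(m_a)).
$$
The map $\varphi$ is $p$-linear over $\widetilde S$. Since $F^*\bar E\cong\bar E$, this sum is zero exactly when every $\xi(m_a)$ is zero. Therefore
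\begin{equation}\label{Perp}
\rho(I)^\perp=\varphi^{-1}(I^\perp)\qquad\text{for every submodule }I\subset J.
\end{equation}
Let $Y_e=\rho^e(\fb J)^\perp=\varphi^{-e}(Y_0)$. By (\ref{Test}) these $\widetilde S$-modules form a descending chain. Their intersection $Y$ satisfies $\varphi^{-1}(Y)=Y$.

We show that $Y$ is finitely generated over $O$. By (M1), there is a surjection $u\colon O^s\to Y_0$, and $\Lambda=u^{-1}(Y_1)$ is finitely generated of rank $s$. So $\Lambda$ is free. As $\varphi(Y_1)\subset Y_0$, we can choose a $p$-linear map $\psi\colon\Lambda\to O^s$ with $u\psi=\varphi u$. Extend it to $L^s$. Then
$$
u^{-1}(Y)=\{w\in L^s:\psi^e(w)\in\Lambda\text{ for all }e\geq0\}.
$$
Indeed, $u^{-1}(Y)$ is contained in $\Lambda$ and is stable under $\psi$. Conversely, for $w$ in the right-hand side, $\varphi^e(u(w))=u(\psi^e(w))\in Y_0$ for all $e$. Lemma \ref{LemmaOrbit}, applied in a basis of $\Lambda$, now shows that $Y$ is finitely generated.

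Let $I$ be the submodule attached to $Y$ by (M2). It contains $\fb J$, since $Y\subset Y_0$. By (\ref{Perp}), $\rho(I)^\perp=\varphi^{-1}(Y)=Y$. So $\rho(I)\subset I$ by the definition of $I$, and $\rho(I)_\eta=I_\eta$ by (M3). Finally $v^cJ\subset I$ for some $c$, so $TI=TJ$ and $I$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TeoKey}]
Fix $g\in S$. The $D[1/v]$-module $S_g[1/v]$ has finite length. In characteristic zero this is Proposition \ref{PropZero}. In characteristic $p$ it follows from (F2), applied to $T_g=S_g[1/v]\otimes_K\bar K$. Let $Q$ be a composition factor.

\smallskip
\emph{Step 1: there is a nonzero finitely generated $D$-submodule $N_0\subset Q$ with $N_0/vN_0\in\cH$.} In characteristic zero, take the image of a suitable cyclic submodule of $S_g[1/v]$ and use Proposition \ref{PropLatZero}.

In characteristic $p$, the $D(T)$-module $Q\otimes_K\bar K$ is a subquotient of $T_g$. It has a simple submodule, which is a quotient of an $F$-finite module $M$. Composing with a suitable $K$-linear map $\bar K\to K$, we get a nonzero $D$-linear map $\theta\colon M\to Q$. Take $J$ as in Proposition \ref{PropRoot}. By (\ref{DJ}), $D\cdot J=\bigcup_e\bar SF^e(J)$. Thus $M=(D\cdot J)[1/v]$ and $\theta(J)\neq0$.

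Choose $K'$ so large that $J=J'\otimes_{V'}\bar V$ with $J'\subset M'$ and $\theta(J')\neq0$. By faithful flatness, $J'\subset S'F(J')$ and
$$
G:=D\cdot J'=\bigcup_eS'F^e(J').
$$
So $G$ is finitely generated over $D$, and it is also an $F$-finite module over $S'$. Then $G/v'G$ is an $F$-finite module over $k[[x]]$, with its natural action of $D/vD$. It lies in $\cH$ by Subsection \ref{SubF}. Hence so does $G/vG$, which has a finite filtration by copies of $G/v'G$. We take $N_0=\theta(G)$.

\smallskip
\emph{Step 2: $N/vN\in\cH$ for every $D$-submodule $N\subset Q$.} We use the usual comparison of two lattices. Let $\lambda$ be the length of $N_0/vN_0$, and let $N_1\subset Q$ be nonzero and finitely generated. Since $Q$ is simple over $D[1/v]$, after multiplying $N_1$ by a power of $v$ we have $v^cN_0\subset N_1\subset N_0$. Then $H=N_0/N_1$ lies in $\cH$. The exact sequence
$$
0\to\Ann_H(v)\to N_1/vN_1\to N_0/vN_0\to H/vH\to0
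$$
shows that $N_1/vN_1$ lies in $\cH$ and has length $\lambda$.

For arbitrary $N$, the module $N/vN$ is the directed union of the images of the $N_1/vN_1$ with $N_1\subset N$ finitely generated. These images have length at most $\lambda$, so one of them equals $N/vN$.

\smallskip
\emph{Step 3.} Let $N\subset S_g$ be a $D$-submodule. A composition series of $S_g[1/v]$ induces a finite filtration of $N$ whose factors are submodules of the composition factors. By Step 2, $N/vN\in\cH$. Lemma \ref{LemmaSub} completes the proof.
\end{proof}

\section{Power series rings over complete local rings}\label{SecComplete}

In this section $(A,m,k)$ is a complete local ring with $k$ algebraically closed, and $R=A[[x]]$. When $k$ has characteristic $p$, we write $W(k)$ for its ring of Witt vectors.

\begin{Prop}\label{PropOne}
Suppose that $\dim(A)\leq1$, and let $N$ be in $C(R,A)$. Then $N$ is small on $\Spec(R)\setminus\cV(mR)$. If $A/\fq$ contains a field for every prime $\fq$, then $N$ is small.
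\end{Prop}
\begin{proof}
By (\ref{Filt}) and Lemma \ref{LemmaSmall}(a),(c), we may assume that $A$ is a domain and that $N$ is a subquotient of $R_f$, with $f\neq0$. If $A$ is a field, then $N$ is small by \cite[Propositions 3.3 and 4.6]{NB}.

Otherwise $A$ is finite and free over a DVR $V$ with uniformizer $v$ and fraction field $K$. We take $V=k[[v]]$ if $A$ contains a field, and $V=W(k)$ if it does not. Let $S=V[[x]]$. Since $R$ is a domain finite over $S$, the element $f$ divides some nonzero $g\in S$. Then $R_f\subset R_g=A\otimes_VS_g$, so $N$ belongs to $C(S,V)$. The preimage of $\cV(v)\subset\Spec(S)$ is $\cV(mR)$, so by Lemma \ref{LemmaSmall}(c) we may work over $S$.

If $K$ has characteristic zero, then $N[1/v]$ is small by Proposition \ref{PropZero}. If $K$ has characteristic $p$, then $N\otimes_V\bar K$ is small over the ring $T$ of Lemma \ref{LemmaNoeth}, by Subsection \ref{SubF}. So $N[1/v]$ is small by Lemma \ref{LemmaSmall}(d). Finally, if $V=k[[v]]$, then $N$ is small on $\cV(v)$ by Theorem \ref{TeoKey} and Lemma \ref{LemmaSmall}(a)--(c).
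\end{proof}

Near the generic point of a two-dimensional component, we can also differentiate in the directions of $A$.

\begin{Prop}\label{PropGeneric}
Suppose that $\dim(A)=2$, and let $\fp$ be a prime with $\dim(A/\fp)=2$. There is $a\in A\setminus\fp$ such that $\cT(R)_a$ is small.
\end{Prop}
\begin{proof}
The kernel of $A\to A_\fp$ is killed by an element outside $\fp$. Dividing by this kernel, we may assume that $\fp$ is nilpotent. Put $\bar A=A/\fp$. We choose a module-finite map $B\to A$ as follows.
\begin{itemize}
\item[(I)] If $\bar A$ has characteristic zero, let $B=V[[t]]$, where $V$ is $k[[v]]$ or $W(k)$ according to the characteristic of $k$. The map $B\to\bar A$ is injective.
\item[(II)] If $\bar A$ has characteristic $p$, then it is finite and generically separable over a subring $k[[s,t]]$, by the Cohen--Gabber theorem \cite{KS}. Lift $s$ and $t$ to $A$, and let $B=W(k)[[s,t]]$.
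\end{itemize}

Let $\bar B$ be the image of $B$ in $\bar A$. Choose a primitive element $\theta\in\bar A$ for the extension of fraction fields, and a monic lift $h\in B[z]$ of its minimal polynomial. Choose $b\in B$, nonzero in $\bar B$, such that $\bar A_b=\bar B_b[\theta]$. We take $b$ divisible by the discriminant of $h$ and, in case (I), by a uniformizer of $V$. Then $B'=B_b[z]/(h)$ is finite \'etale over $B_b$. So the surjection $B'\to\bar A_b$ lifts to a $B$-algebra map $B'\to A_b$.

In case (I), $B'\cong\bar A_b$ is a domain. In case (II), $B'/pB'\cong\bar A_b$, and $B'\otimes_BB_{(p)}$ is a DVR with uniformizer $p$. After replacing $b$ by a multiple that is still nonzero in $\bar B$, the $B'$-module $A_b$ is therefore free in case (I), and a finite direct sum of modules $B'/p^eB'$ in case (II).

Let $T=B'\otimes_BB[[x]]$, so that $R_b=A_b\otimes_{B'}T$. The map $T\to R_b$ is module-finite, and it is surjective modulo the nilpotent ideal $\fp R_b$. So it identifies $\Spec(R_b)$ with a closed subset of $\Spec(T)$, and the closed sets that define $\cT$ come from $\Spec(T)$. Hence, as a $T$-module, $\cT(R)_b$ is a finite direct sum of copies of $\cT(T)$ in case (I), and of modules $\cT(T/p^eT)$ in case (II). By Lemma \ref{LemmaSmall}(c), it remains to see that these modules are small.

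In case (I), $T$ is finite \'etale over $V[[t,x]]_b$, and Proposition \ref{PropZero} applies with $n+1$ variables.

In case (II), the divided power derivatives in $s,t,x$ extend from $B[[x]]$ to its \'etale algebra $T$. Let $\mathcal D$ be the ring that they generate with $T$. The ring $\bar T=T/pT$ is regular with $p$-basis $s,t,x$, so $\mathcal D$ maps onto $D(\bar T)$. The $\mathcal D$-module $\cT(T/p^eT)$ has a finite filtration whose factors are $\mathcal D$-subquotients of modules $\bar T_f$. These factors are small by Subsection \ref{SubF}.
\end{proof}

\begin{Teo}\label{TeoComplete}
If $\dim(A)\leq2$, then $\cT(R)$ is small.
\end{Teo}
\begin{proof}
Put $M=\cT(R)$. By Proposition \ref{PropGeneric}, $M$ is small on the preimage of an open set $U\subset\Spec(A)$ that contains every prime of dimension two. By prime avoidance, there is $a\in m$ that vanishes outside $U$ and satisfies $\dim(A/aA)\leq1$. Lemma \ref{LemmaPi}, Proposition \ref{PropOne} and Lemma \ref{LemmaSmall} show that $M$ is small on $\cV(aR)\setminus\cV(mR)$.

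It remains to treat $\cV(mR)$. By the same three results, it suffices to find $\pi\in m$ such that $\dim(A/\pi A)\leq1$ and $A/\fq$ contains a field for every prime $\fq\ni\pi$. If $k$ has characteristic zero, take $\pi=a$.

Suppose that $k$ has characteristic $p$. By prime avoidance, choose $c\in m$ that lies in every minimal prime not containing $p$, and in no prime of dimension two containing $p$. Put $\pi=p+c$. Every prime of $A$ contains $p$ or $c$, so a prime $\fq\ni\pi$ contains both. Then $A/\fq$ contains $\mathbb F_p$, and $\dim(A/\fq)\leq1$ by the choice of $c$.
\end{proof}

\section{Associated primes of local cohomology}\label{SecAss}

We return to a general Noetherian ring $A$. If $(A,m,k)$ is local and $k'$ is a field extension of $k$, there is a complete Noetherian local ring $A'$, flat over $A$, with maximal ideal $mA'$ and residue field $k'$ \cite[$0_{\rm III}$, 10.3.1]{EGA}. We call $A'$ a \emph{residual extension} of $A$ to $k'$.

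\begin{Prop}\label{PropSeries}
Let $\dim(A)\leq2$ and $R=A[[x]]$. Then $\cT(R)_P$ is small for every maximal ideal $P$ of $R$.
\end{Prop}
\begin{proof}
We have $P=(m,x)$ for a maximal ideal $m$ of $A$. Let $A'$ be a residual extension of $A_m$ to an algebraically closed field. Then $\dim(A')\leq2$, and $R_P\to A'[[x]]$ is faithfully flat by the local criterion for flatness. Apply Theorem \ref{TeoComplete} and Lemma \ref{LemmaSmall}(d).
\end{proof}

For polynomial rings, we bound the associated primes over $A$ first. In characteristic zero, the next lemma rests on finite generation over $D$; compare the generic freeness results of \cite{CRS}.

\begin{Lemma}\label{LemmaTorsion}
Let $A$ be a domain that contains a field, $R=A[x]$, and $f\in R$. If a $D(R,A)$-subquotient $N$ of $R_f$ is a torsion $A$-module, then $N_a=0$ for some nonzero $a\in A$.
\end{Lemma}
\begin{proof}
Let $K$ be the fraction field of $A$. We may assume $f\neq0$, and we may invert a nonzero element of $A$ at any time.

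Suppose that $\mathbb Q\subset A$. The Bernstein--Sato polynomial $b(s)$ of $f\in K[x]$ has rational coefficients \cite{Kas}. We may assume that the equation $b(s)f^s=\delta(s)f^{s+1}$ holds with $\delta(s)\in D(R,A)[s]$. Then $R_f$ is generated by a power of $1/f$. As $D(R,A)$ is Noetherian, $N$ is finitely generated, and the claim follows.

Suppose that $A$ has characteristic $p$. Let $0=M_0\subset\ldots\subset M_r=\bar K[x]_f$ be a composition series of $F$-modules. Choose finite sets $\emptyset=G_0\subset\ldots\subset G_r$, with $1/f\in G_r$, such that $G_i$ generates the root $M_i\cap f^{-1}\bar K[x]$ of $M_i$. For a subring $A'\subset\bar K$ containing $A$, write $R'=A'[x]$, $D'=D(R',A')$ and $J_i=R'G_i$. By (F3) and generic flatness, after inverting an element of $A$ we can choose $A'$ finite and free over $A$ so that, for all $i$,
$$
J_i\subset R'_f,\qquad J_i\subset R'F(J_i),\qquad F(G_i)\subset D'J_i,\qquad J_i/J_{i-1}\text{ is flat over }A'.
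$$
It suffices to prove the lemma over $A'$, since $A'$ is faithfully flat over $A$ and each nonzero element of $A'$ divides a nonzero element of $A$.

Put $L_i=\bigcup_eR'F^e(J_i)$. These are $D'$-modules, and $L_r=R'_f$. The identity $(\partial^{(\alpha)}y)^p=\partial^{(p\alpha)}(y^p)$ shows that $D'J_i$ is stable under $F$. Hence $L_i=D'J_i$ is finitely generated.

The Frobenius map of $R'$ is a base change of that of $A'$, followed by a free extension. So $F^*$ preserves flatness over $A'$. Thus $F^{e*}J_i$ is torsion-free over $A'$, and its map onto $R'F^e(J_i)$, being generically injective, is an isomorphism. It follows that
$$
Q=L_i/L_{i-1}=\varinjlim_e F^{e*}(J_i/J_{i-1})
$$
is flat over $A'$. The conclusion of the lemma passes to extensions. So it is enough to prove it for the torsion submodule of $Q/H$, where $H\subset Q$ is a $D'$-submodule.

By (F2), $Q\otimes_{A'}\bar K=M_i/M_{i-1}$ is semisimple, so it has a projection onto $H\otimes_{A'}\bar K$. Let $K'$ be the fraction field of $A'$. Composing with a $K'$-linear retraction $\bar K\to K'$ gives a $D'$-linear map $\varepsilon\colon Q\to H\otimes_{A'}K'$ that is the identity on $H$. As $Q$ is finitely generated, $\varepsilon(Q)\subset H_a$ for some nonzero $a\in A'$. If $y\in Q$ is torsion modulo $H$, then $y=\varepsilon(y)\in H_a$, as required.
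\end{proof}

\begin{Cor}\label{CorGeneric}
Suppose that all but finitely many prime numbers are units in $A$, and let $N$ be in $C(A[x],A)$. There is $a\in A$, outside every minimal prime, such that $\Ass_AN_a$ consists of minimal primes of $A$.
\end{Cor}
\begin{proof}
By (\ref{Filt}), we may assume that $N$ is a subquotient of $(A/\fq)[x]_f$. If $\fq$ is not minimal, choose $a\in\fq$. Suppose that $\fq$ is minimal. The domain $A/\fq$ contains a field after inverting one nonzero element. By Lemma \ref{LemmaTorsion}, the $A/\fq$-torsion submodule of $N$ vanishes after inverting some $a_0\notin\fq$. Choose $a\in a_0A+\fq$ outside every minimal prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TeoAss}]
In case (a) the ring $R$ is semilocal, and Proposition \ref{PropSeries} applies.

In case (b), put $M=\cT(R)$ and choose $a$ for $M$ as in Corollary \ref{CorGeneric}. Every nonminimal prime in $\Ass_AM$ is then associated to $\Ann_M(a)$. This module belongs to $C(R/aR,A/aA)$ by Lemma \ref{LemmaPi}, and $\dim(A/aA)\leq1$. Applying Corollary \ref{CorGeneric} to it, we find that $\Ass_AM$ is finite.

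It remains to show that only finitely many primes of $\Ass_RM$ lie over a given prime $m$ of $A$. By flat base change, we may assume that $(A,m)$ is complete local. Choose $\pi\in m$ with $\dim(A/\pi A)\leq1$. The primes in question are associated to $\Ann_M(\pi)$. By Lemma \ref{LemmaPi} and (\ref{Filt}), we may replace $M$ by a subquotient $N$ of $(A/\fq)[x]_f$, where $\dim(A/\fq)\leq1$.

If $\fq=m$, then $N$ has finite length as a $D$-module. Otherwise $A/\fq$ is finite and free over a DVR $V$ with uniformizer $v$, and $N$ belongs to $C(V[x],V)$, as in the proof of Proposition \ref{PropOne}. By Proposition \ref{PropPoly}, $\Ann_N(v)$ has finitely many associated primes over $V[x]$. It then has finitely many over the finite extension $(A/\fq)[x]$. These include all associated primes of $N$ that contain $m$.
\end{proof}

\section{Bass numbers}\label{SecBass}

We first extend the local result to other flat extensions.

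\begin{Prop}\label{PropFlat}
Let $(A,m,k)\to R$ be a flat local map of Noetherian local rings, with $\dim(A)\leq2$. Suppose that $R/mR$ is regular and that the residue field $k'$ of $R$ is separable over $k$. Then $\cT(R)$ has finite Bass numbers and finitely many associated primes.
\end{Prop}
\begin{proof}
Let $A'$ be a residual extension of $A$ to $k'$. It is formally smooth over $A$ in the adic topology \cite[$0_{\rm IV}$, 19.7.1]{EGA}. So there is an $A$-algebra map $A'\to\widehat R$ that induces the identity on $k'$. Lifting a regular system of parameters of $R/mR$, we get a map $A'[[y_1,\ldots,y_r]]\to\widehat R$ that is an isomorphism modulo $m$. It is surjective by completeness. Its kernel $I$ satisfies $I=mI$, because $\widehat R$ is flat over $A$, and so $I=0$. Now use Proposition \ref{PropSeries} and Lemma \ref{LemmaSmall}(d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TeoBass}]
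For $R=A[[x]]$, this follows from Proposition \ref{PropSeries}.

Let $R$ be smooth over $A$, and let $P\subset R$ be a prime. Let $A'$ be a residual extension of $A_{P\cap A}$ to the residue field $\kappa(P)$. Let $R'$ be the localization of $R\otimes_AA'$ at the kernel of its natural map onto $\kappa(P)$. The local map $A'\to R'$ is flat, with regular closed fiber and trivial residue field extension. So $\cT(R')$ is small by Proposition \ref{PropFlat}. As $R_P\to R'$ is faithfully flat, $\cT(R)_P$ is small.
\end{proof}

For smooth algebras, this argument uses only that $P\cap A$ has height at most two. So the Bass numbers at such primes are finite whatever the dimension of $A$.

The results also apply to a family of ramified regular rings. The case $g=st$ is the example proposed in \cite[Section 4]{NB}.

\begin{Cor}
Let $(V,\pi V)$ be a complete DVR of mixed characteristic, let $g\in(s,t)V[[s,t]]$, and let
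$$
R=V[[s,t,x_1,\ldots,x_n]]/(\pi-g).
$$
Then $\cT(R)$ has finite Bass numbers and finitely many associated primes.
\end{Cor}
\begin{proof}
We have $R=A[[x]]$, where $A=V[[s,t]]/(\pi-g)$ is local of dimension two.
\end{proof}

We close with the example, taken from \cite[Section 4]{NB}, which shows that the bound on $\dim(A)$ in Theorem \ref{TeoBass} is optimal.

\begin{Ex}
Let $K$ be a field and $A=K[[s,t,u,v]]/(us+vt)$, a local ring of dimension three with maximal ideal $m$. The socle of $H^2_{(s,t)}(A)$ has infinite dimension \cite{Ha}. By flatness, the zeroth Bass number of $H^2_{(s,t)}(R)$ at $mR$ is infinite, both for $R=A[x]$ and for $R=A[[x]]$.
\end{Ex}

\begin{thebibliography}{BBLSZ14}

\bibitem[ABL05]{AMBL} J. \`Alvarez Montaner, M. Blickle and G. Lyubeznik, \emph{Generators of $D$-modules in positive characteristic}, Math. Res. Lett. 12 (2005).

\bibitem[Bav09]{Bav} V. V. Bavula, \emph{Dimension, multiplicity, holonomic modules, and an analogue of the inequality of Bernstein for rings of differential operators in prime characteristic}, Represent. Theory 13 (2009).

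\bibitem[BBLSZ14]{BBLSZ} B. Bhatt, M. Blickle, G. Lyubeznik, A. K. Singh and W. Zhang, \emph{Local cohomology modules of a smooth $\mathbb Z$-algebra have finitely many associated primes}, Invent. Math. 197 (2014).

\bibitem[Bha15]{Bha} R. Bhattacharyya, \emph{Behaviour of finiteness of the set of associated primes under ring extensions}, arXiv:1512.05672.

\bibitem[Bj\"o79]{Bj} J.-E. Bj\"ork, \emph{Rings of differential operators}, North-Holland, 1979.

\bibitem[Bli03]{Bli} M. Blickle, \emph{The $D$-module structure of $R[F]$-modules}, Trans. Amer. Math. Soc. 355 (2003).

\bibitem[BB11]{BB} M. Blickle and G. B\"ockle, \emph{Cartier modules: finiteness results}, J. Reine Angew. Math. 661 (2011).

\bibitem[CS23]{CRS} Y. Cid-Ruiz and I. Smirnov, \emph{Effective generic freeness and applications to local cohomology}, arXiv:2302.08196.

\bibitem[Epp73]{Epp} H. P. Epp, \emph{Eliminating wild ramification}, Invent. Math. 19 (1973).

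\bibitem[Gab04]{Gab} O. Gabber, \emph{Notes on some $t$-structures}, in Geometric aspects of Dwork theory, de Gruyter, 2004.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} III$_1$ and IV$_1$, Publ. Math. IH\'ES 11 (1961) and 20 (1964).

\bibitem[Har70]{Ha} R. Hartshorne, \emph{Affine duality and cofiniteness}, Invent. Math. 9 (1970).

\bibitem[HS93]{HS} C. Huneke and R. Y. Sharp, \emph{Bass numbers of local cohomology modules}, Trans. Amer. Math. Soc. 339 (1993).

\bibitem[Kas76]{Kas} M. Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. 38 (1976).

\bibitem[Kat02]{Kat} M. Katzman, \emph{An example of an infinite set of associated primes of a local cohomology module}, J. Algebra 252 (2002).

\bibitem[KS18]{KS} K. Kurano and K. Shimomoto, \emph{An elementary proof of Cohen--Gabber theorem in the equal characteristic $p>0$ case}, Tohoku Math. J. 70 (2018).

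\bibitem[Lyu93]{Lyu93} G. Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. 113 (1993).

\bibitem[Lyu97]{Lyu97} G. Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. 491 (1997).

\bibitem[Lyu00a]{LyuFree} G. Lyubeznik, \emph{Finiteness properties of local cohomology modules: a characteristic-free approach}, J. Pure Appl. Algebra 151 (2000).

\bibitem[Lyu00b]{LyuUMC} G. Lyubeznik, \emph{Finiteness properties of local cohomology modules for regular local rings of mixed characteristic: the unramified case}, Comm. Algebra 28 (2000).

\bibitem[Lyu11]{Lyu11} G. Lyubeznik, \emph{A characteristic-free proof of a basic result on $\mathcal D$-modules}, J. Pure Appl. Algebra 215 (2011).

\bibitem[Ma26]{Ma} L. Ma, \emph{Infinitely many associated primes of local cohomology modules of ramified regular local rings}, arXiv:2604.10964.

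\bibitem[MN91]{MeNa} Z. Mebkhout and L. Narv\'aez-Macarro, \emph{La th\'eorie du polyn\^ome de Bernstein--Sato pour les alg\`ebres de Tate et de Dwork--Monsky--Washnitzer}, Ann. Sci. \'Ecole Norm. Sup. (4) 24 (1991).

\bibitem[Mel05]{Mel} L. Melkersson, \emph{Modules cofinite with respect to an ideal}, J. Algebra 285 (2005).

\bibitem[Mur25]{Mur} T. Murayama, \emph{Finiteness of associated primes for local cohomology modules of excellent locally unramified regular rings of finite Krull dimension}, arXiv:2506.17875.

\bibitem[NB12a]{NB} L. N\'u\~nez-Betancourt, \emph{Local cohomology modules of polynomial or power series rings over rings of small dimension}, arXiv:1207.1896.

\bibitem[NB12b]{NBDiff} L. N\'u\~nez-Betancourt, \emph{On certain rings of differentiable type and finiteness properties of local cohomology}, arXiv:1202.3597.

\bibitem[NB14]{NBFlat} L. N\'u\~nez-Betancourt, \emph{Associated primes of local cohomology of flat extensions with regular fibers and $\Sigma$-finite $D$-modules}, J. Algebra 399 (2014).

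\bibitem[PSZ18]{PSZ} Z. Patakfalvi, K. Schwede and W. Zhang, \emph{$F$-singularities in families}, Algebr. Geom. 5 (2018).

\bibitem[Quy15]{Quy} P. H. Quy, \emph{Some results on local cohomology of polynomial and formal power series rings: the one dimensional case}, arXiv:1507.02363.

\bibitem[Rob14]{Rob} H. Robbins, \emph{Associated primes of local cohomology after adjoining indeterminates}, J. Pure Appl. Algebra 218 (2014).

\bibitem[Sin00]{Singh} A. K. Singh, \emph{$p$-torsion elements in local cohomology modules}, Math. Res. Lett. 7 (2000).

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\end{thebibliography}
\end{document}
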